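\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ind}{\operatorname{Ind}}

\begin{document}

\title[Connectivity of coloring complexes via partial colorings]
{The connectivity of graph coloring complexes,\\ via partial colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C15, 05E45, 57M15}

\begin{abstract}
Engstr\"om proved that the coloring complex $\Hom(G,K_n)$ is
$(n-\Gamma-1)$-connected, where $\Gamma$ is the Grundy number of $G$.
We give a direct proof. If vertices may be left blank, the complex becomes
contractible. Each partial coloring added in this way cones off a join of at
least $n-\Gamma+1$ nonempty complexes, and so does not affect connectivity in
the stated range. The proof needs no nerve lemma, no collapses, and no
induction on the graph or on the number of colors.
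\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V\neq\emptyset$, and write
$[n]=\{1,\dots,n\}$. A cell $\eta$ of the polytopal complex $\Hom(G,K_n)$
assigns a nonempty set $\eta(v)\subseteq[n]$ to each $v\in V$, so that adjacent
vertices get disjoint sets. Geometrically, $\eta$ is a product of simplices. It
consists of the nonnegative matrices $x=(x(v,c))$ with all row sums $1$ whose
row $v$ is supported in $\eta(v)$ for every $v$.

The \emph{greedy algorithm} goes through $V$ in some order and gives each vertex
the least positive integer not already used on a neighbor. The \emph{Grundy
number} $\Gamma=\Gamma(G)$ is the largest number of colors it uses, over all
orders.

\begin{theorem}[Engstr\"om \cite{E}]
$\Hom(G,K_n)$ is $(n-\Gamma-1)$-connected.
\end{theorem}

Connectivity is meant homotopically; $(-1)$-connected means nonempty, and lower
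values impose no condition. The number $\Gamma$ is called $\dot\chi(G)$ in
\cite{E}. There it is defined as the largest length of an ordered partition of
$V$ in which each part is a maximal independent set among the vertices not in
earlier parts. The two definitions agree: greedy color classes form such a
partition, and the greedy algorithm reproduces any such partition when it is
given the parts in order.

If $G$ has maximum degree $d$, the greedy algorithm never needs a color above
$d+1$. So the theorem implies that $\Hom(G,K_n)$ is $(n-d-2)$-connected.

\subsection*{Previous work}
Babson and Kozlov \cite{BK1} conjectured the bound $n-d-2$. They also determined
the homotopy type of $\Hom(K_m,K_n)$, which shows that both bounds are sharp.
\v{C}uki\'c and Kozlov \cite{CK} proved the conjecture by explicit reductions of
loops and of homology cycles, followed by the Hurewicz theorem.

The simplest earlier proof of the theorem that I know is Engstr\"om's. It covers
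$\Hom(G,K_n)$ by subcomplexes indexed by the maximal independent sets of $G$,
and collapses these subcomplexes and all their intersections onto smaller
coloring complexes. It then applies a nerve lemma inside a double induction on
$\Gamma$ and $n-\Gamma$, supported by two lemmas on how $\Gamma$ changes when
vertices are deleted.

Malen \cite{M} replaced $d$ by the degeneracy of $G$. His short argument uses a
theorem of Csorba that rests on the nerve lemma and Quillen's fiber lemma. His
bound does not imply the theorem, since $K_{m,m}$ has degeneracy $m$ and Grundy
number $2$. Bonamy and Bousquet \cite{BoB} gave a combinatorial proof of
path-connectedness for $n\ge\Gamma+1$, with a bound on the diameter.

\subsection*{What is new}
The contribution of this note is the proof. It keeps $G$ and $n$ fixed and
compares $\Hom(G,K_n)$ with a single star-shaped complex. This removes the cover
and its intersections, the nerve lemma, the collapses, the double induction and
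both deletion lemmas. The only graph theory is one run of the greedy algorithm.
The only topology is the following pair of textbook facts.

\begin{itemize}
\item[(A)] A join of $r\ge1$ nonempty finite simplicial complexes is
$(r-2)$-connected.
\item[(B)] Let $L$ be a $k$-connected subcomplex of a finite CW complex $Y$. If
attaching a cone over $L$ to $Y$ gives a $k$-connected space, then $Y$ is
$k$-connected.
\end{itemize}

Each follows in a few lines from cellular approximation; the appendix recalls
how.

Two ingredients are borrowed. Filtering a polytopal complex by highest vertices
is the Morse theory of Bestvina and Brady \cite{BeB}; see \cite{BFMWZ} for a
similar use of a contractible ambient complex. We carry out the step we need by
hand. The device of an extra, unconstrained color is due to Babson and Kozlov
\cite{BK2}. They identified the link of the constant coloring with a join of
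independence complexes, which is the all-blank case of Step~3 below.

\section{The proof}

Introduce an extra color $n+1$, called \emph{blank}, which adjacent vertices may
share. A \emph{partial coloring} is a map $f\colon V\to[n+1]$ such that
$f^{-1}(c)$ is independent for every $c\in[n]$. For $c\in[n]$, let
\[
A_c=A_c(f)=\{v\in V:\ f(v)>c\text{ and no neighbor $u$ of $v$ has }f(u)=c\}.
\]
These are the vertices whose color can be lowered to $c$.

\begin{lemma}
If $f$ has a blank vertex, then at least $n-\Gamma+1$ of the sets
$A_1,\dots,A_n$ are nonempty.
\end{lemma}

\begin{proof}
Let $w$ be blank, and let $c_1<\dots<c_s$ be the colors with $A_c=\emptyset$.
The sets $f^{-1}(c_1),\dots,f^{-1}(c_s),\{w\}$ are disjoint and independent, and
every vertex in one of them has a neighbor in each earlier one. Run the greedy
algorithm on $G$, starting with these sets in this order. It gives color $j$ to
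the $j$th set, so $w$ gets color $s+1$. Hence $s\le\Gamma-1$.
\end{proof}

\begin{proof}[Proof of the theorem]
We may assume $n\ge\Gamma$.

\smallskip
\emph{Step 1: allow blanks.}
Define a complex $Z$ in the same way as $\Hom(G,K_n)$, but with
$\eta(v)\subseteq[n+1]$ and with adjacent vertices allowed to share the blank.
Its $0$-cells are the partial colorings. Moving a point of $Z$ in a straight
line to the all-blank coloring only scales down its first $n$ columns, so the
point stays in $Z$. Thus $Z$ is contractible.

\smallskip
\emph{Step 2: add the partial colorings one at a time.}
The \emph{top} of a cell $\eta$ is the partial coloring $v\mapsto\max\eta(v)$.
A cell lies in $\Hom(G,K_n)$ exactly when its top has no blank. List the partial
colorings that have a blank as $f_1,\dots,f_N$, in nondecreasing order of the
sum $\sum_v f(v)$. Let $Z_i$ consist of $\Hom(G,K_n)$ and the cells whose top is
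one of $f_1,\dots,f_i$.

Consider a face of a cell with top $f_i$. If it contains $f_i$, its top is
$f_i$. Otherwise its top has a smaller sum, and the face lies in $Z_{i-1}$. So
we have a chain of subcomplexes
\[
\Hom(G,K_n)=Z_0\subset Z_1\subset\dots\subset Z_N=Z.
\]

\smallskip
\emph{Step 3: each addition cones off a join.}
Fix $f=f_i$, and let $S$ be the union of the closed cells with top $f$. By
Step~2, $Z_i=Z_{i-1}\cup S$, and the subcomplex $L=S\cap Z_{i-1}$ consists of
the points $x\in S$ with $x(v,f(v))=0$ for some $v$.

The cells with top $f$ are exactly those obtained from $f$ by also giving each
color $c\in[n]$ to an independent, possibly empty, subset of $A_c$. Accordingly,
let $C$ be the set of nonnegative $V\times[n]$ matrices whose column $c$ is
supported on an independent subset of $A_c$, for every $c$. A point $x\in S$ is
determined by the matrix $y\in C$ that has $y(v,c)=x(v,c)$ for $c<f(v)$ and
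zeros elsewhere, because $x(v,f(v))=1-\sum_c y(v,c)$. In these coordinates,
writing $\|y\|$ for the largest row sum of $y$,
\[
S=\{y\in C:\|y\|\le1\},\qquad L=\{y\in C:\|y\|=1\}.
\]
Since $C$ is closed under multiplication by nonnegative scalars, $S$ is a cone
over $L$. For the same reason, radial rescaling is a homeomorphism from $L$ to
\[
\Bigl\{y\in C:\ \sum_{v,c}y(v,c)=1\Bigr\}
=\Ind(A_1)*\dots*\Ind(A_n),
\]
where $\Ind(A)$ is the simplicial complex of independent subsets of $A$, and
factors with $A_c=\emptyset$ are omitted.

By the lemma this join has at least $n-\Gamma+1$ nonempty factors, so $L$ is
$(n-\Gamma-1)$-connected by (A). By (B), if $Z_i$ is $(n-\Gamma-1)$-connected
then so is $Z_{i-1}$. Since $Z_N$ is contractible, $Z_0=\Hom(G,K_n)$ is
$(n-\Gamma-1)$-connected.
\end{proof}

For the Babson--Kozlov conjecture alone, even the lemma is unnecessary. A blank
vertex lies in $A_c$ for every color $c\in[n]$ missing from its neighborhood. So
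each join has at least $n-d$ nonempty factors, and the same three steps give
$(n-d-2)$-connectedness.

\section*{Appendix: the two textbook facts}

Both proofs use only the cellular approximation theorem
\cite[Theorem~4.8]{H}: every map of CW complexes is homotopic to one that sends
each $j$-skeleton into the $j$-skeleton, by a homotopy that is fixed on any
given subcomplex where this already holds. In particular, whether a complex is
$k$-connected depends only on its $(k+1)$-skeleton.

\begin{proof}[Proof of \textup{(A)}]
This fact goes back to Milnor \cite{Mi}. The case $r=1$ is trivial, so let
$r\ge2$. Write points of the join as $\sum t_ip_i$, with $p_i$ in the $i$th
factor, $t_i\ge0$ and $\sum t_i=1$. Fix a vertex $a_i$ of each factor. On the
$(r-2)$-skeleton some $t_i$ is zero, so there the homotopy
\[
h_s\Bigl(\sum_i t_ip_i\Bigr)=
\frac{\sum_i\bigl(\max(t_i-s,0)\,p_i+\max(s-t_i,0)\,a_i\bigr)}
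{\sum_i|t_i-s|},\qquad 0\le s\le1,
\]
has nonzero denominator. For each $i$, at most one of $p_i,a_i$ has a nonzero
coefficient, so $h_s$ takes values in the join. The map $h_0$ is the inclusion,
and $h_1$ maps into the simplex $\{a_1,\dots,a_r\}$. So the inclusion of the
$(r-2)$-skeleton is null-homotopic, and cellular approximation finishes the
proof.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $Y'$ be the union of $Y$ and the $(k+1)$-skeleton of the cone. It has the
same $(k+1)$-skeleton as the whole space, so it is $k$-connected. Since $L$ is
$k$-connected, the identity of $Y$ extends cell by cell to a retraction
$Y'\to Y$ that sends the new cells into $L$. A retract of a $k$-connected space
is $k$-connected.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK1} E. Babson and D. N. Kozlov,
\emph{Complexes of graph homomorphisms},
Israel J. Math. \textbf{152} (2006), 285--312.

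\bibitem{BK2} E. Babson and D. N. Kozlov,
\emph{Proof of the Lov\'asz conjecture},
Ann. of Math. \textbf{165} (2007), 965--1007.

\bibitem{BeB} M. Bestvina and N. Brady,
\emph{Morse theory and finiteness properties of groups},
Invent. Math. \textbf{129} (1997), 445--470.

\bibitem{BoB} M. Bonamy and N. Bousquet,
\emph{Recoloring graphs via tree decompositions},
arXiv:1403.6386.

\bibitem{BFMWZ} K.-U. Bux, M. Fluch, M. Marschler, S. Witzel and
M. C. B. Zaremsky,
\emph{The braided Thompson's groups are of type $F_\infty$},
arXiv:1210.2931.

\bibitem{CK} S. Lj. \v{C}uki\'c and D. N. Kozlov,
\emph{Higher connectivity of graph coloring complexes},
Int. Math. Res. Not. (2005), no.~25, 1543--1562; arXiv:math/0410335.

\bibitem{E} A. Engstr\"om,
\emph{A short proof of a conjecture on the connectivity of graph coloring
complexes},
Proc. Amer. Math. Soc. \textbf{134} (2006), 3703--3705; arXiv:math/0505460.

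\bibitem{H} A. Hatcher,
\emph{Algebraic Topology},
Cambridge University Press, 2002.

\bibitem{M} G. Malen,
\emph{Homomorphism complexes and $k$-cores},
arXiv:1601.07854.

\bibitem{Mi} J. Milnor,
\emph{Construction of universal bundles, II},
Ann. of Math. \textbf{63} (1956), 430--436.

\end{thebibliography}

\end{document}
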